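\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bg}{\mathbf g}

\begin{document}

\title[A mean square uniform in the coefficients]{The mean square of a Dirichlet $L$-function times a Dirichlet polynomial, uniformly in the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $A(s)=\sum_{h\le T^\vartheta}\lambda_hh^{-s}$ with $\lambda_h\ll h^\epsilon$. Balasubramanian, Conrey, and Heath-Brown \cite{BCH} proved for $\vartheta<1/2$ that
$$
\int_0^T|\zeta(\tfrac12+it)A(\tfrac12+it)|^2\,dt=T\sum_{h,k\le T^\vartheta}\frac{\lambda_h\overline{\lambda_k}(h,k)}{hk}\Big(\log\frac{T(h,k)^2}{2\pi hk}+2\gamma-1\Big)+o(T).
$$
They reached $\vartheta<4/7$ under Hooley's hypothesis $R^*$, and conjectured that every $\vartheta<1$ is admissible. The unconditional range has since been extended to $17/33$ by Bettin, Chandee, and Radziwi{\l}{\l} \cite{BCR}, to $14/27$ by Dong, Robles, and Zeindler \cite{DRZ}, and to $207/389=0.532\ldots$ by Pascadi \cite{P}. For central values of Dirichlet $L$-functions to a prime modulus $q$, Bui, Pratt, Robles, and Zaharescu \cite{BPRZ} allow length $q^\vartheta$ with $\vartheta<51/101$.

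The strength of the conjecture lies in its uniformity. The coefficients may be tuned to a single member of the family, and this is how the Lindel\"of hypothesis follows from it. Conrey, Iwaniec, and Soundararajan \cite{CIS} obtained a $q$-analogue for all $\vartheta<1$ by averaging over the modulus as well. In their theorem one sequence $\lambda_h$ serves for all the moduli, so it does not produce any modulus for which the conjecture holds. Here we take the supremum over the coefficients separately for each modulus, and prove the conjecture in this form for $\vartheta<2/3$ and almost all primes.

Fix a Schwartz function $w$ whose Fourier transform has compact support. Let $q$ be prime, let $N<q$, and write $A(s,\chi)=\sum_{h\le N}\lambda_h\chi(h)h^{-s}$. With $\star$ denoting a sum over primitive characters, put
$$
\mathcal I_q(\lambda)=\frac1{\phi(q)}\ \sideset{}{^\star}\sum_{\chi\bmod q}\int_{-\infty}^\infty w(t)\,|L(\tfrac12+it,\chi)A(\tfrac12+it,\chi)|^2\,dt .
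$$
The predicted main term is
$$
\mathcal M_q(\lambda)=\sum_{h,k\le N}\frac{\lambda_h\overline{\lambda_k}(h,k)}{hk}\int_{-\infty}^\infty w(t)\Big(\log\frac{q(h,k)^2}{2\pi hk}+2\gamma+\operatorname{Re}\frac{\Gamma'}{\Gamma}(\tfrac12+it)\Big)dt,
$$
and we measure the error by
$$
E(q,N)=\sup\Big\{|\mathcal I_q(\lambda)-\mathcal M_q(\lambda)|\ :\ \sum_{h\le N}\frac{|\lambda_h|^2}{h}\le1\Big\}.
$$

\begin{theorem}\label{thm1}
Fix $0<\vartheta<2/3$. Then
$$
\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}E(q,Q^\vartheta)^4\ll Q^{3\vartheta-1+\epsilon}.
$$
In particular, put $\eta=(2-3\vartheta)/5$. Then all but $O(Q^{1-\eta+\epsilon})$ primes $q\in(Q,2Q]$ have the property that
$$
|\mathcal I_q(\lambda)-\mathcal M_q(\lambda)|\le Q^{-\eta}\sum_{h\le Q^\vartheta}\frac{|\lambda_h|^2}h
$$
for every complex sequence $(\lambda_h)_{h\le Q^\vartheta}$.
\end{theorem}

To see the meaning of the exponent, take $\lambda_h=\overline{\chi_1}(h)\sqrt h$ and a suitable $w\ge0$. The bound $E(q,N)\le1$ then gives $\int_{-1}^1|L(\frac12+it,\chi_1)|^2dt\ll q^{1+\epsilon}/N$ for every primitive $\chi_1\bmod q$. Thus $\vartheta=1/2$ corresponds to convexity, $\vartheta=5/8$ to the Burgess exponent, and $\vartheta=2/3$ to the Weyl exponent of Petrow and Young \cite{PY}. This only calibrates the theorem, since for almost all $q$ the large sieve gives a better pointwise bound. The generalized Riemann hypothesis bounds $\mathcal I_q(\lambda)$ from above, but it is not known to give the asymptotic formula in our range.

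Theorem \ref{thm1} falls short of the full conjecture: it stops at $2/3$ and it allows exceptional moduli. We also treat only prime moduli, and we keep an average over $t$, as in \cite{BCH} but unlike \cite{BPRZ, CIS}. So Theorem \ref{thm1} neither contains nor follows from the theorem of \cite{CIS}.

The proof rests on a bound for the operator norm of a matrix of Kloosterman fractions. We write $\|\nu\|$ for the $\ell^2$ norm of a sequence.

\begin{theorem}\label{thm2}
Let $1\le N\le Q^{2/3}/400$, and let $\nu(a)$ be complex numbers supported on $1\le a\le NQ^{-1/3}$. Let $\mathcal K_q$ be the matrix with rows $N<h\le2N$ and columns $1\le k\le2N$ whose entries are
$$
\sum_a\nu(a)\,e\Big(\frac{aq\overline k}h\Big)\quad\text{if }(h,k)=1,
$$
and $0$ otherwise. Then
$$
\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}\|\mathcal K_q\|^4\ll Q^{1+\epsilon}N^3\|\nu\|^4 .
$$
\end{theorem}

For almost all $q$ this gives square-root cancellation in $a$ together with a further saving of $N^{1/4}$. For one fixed numerator, the savings known are $N^{1/48}$ \cite{DFI}, $N^{1/20}$ \cite{BC}, $N^{1/16}$ \cite{DRZ}, and $N^{1/12}$ \cite{P}.

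We start with the amplification of Duke, Friedlander, and Iwaniec \cite{DFI}, arranged as in \cite{P}, but with an amplifier as long as $\sqrt N$. The resulting kernel is homogeneous in $q$ and the two column variables. We apply Poisson summation to all three, and homogeneity then separates the two moduli on the dual side. A separation of this kind also drives the large sieves of Heath-Brown \cite{HB} and Young \cite{Y}. The dual sum is a superposition of functions that each depend on one linear form. We bound their interaction by counting overlaps, in the spirit of C\'ordoba \cite{Co}. Each function is then estimated by the large sieve and the fourth moment of $L$-functions; compare Proposition 1 of \cite{CIS}.

\section{Preliminary considerations}

\noindent We write $X\lle X'$ for $X\ll_\epsilon Q^\epsilon X'$, and call a quantity negligible if it is $O(Q^{-B})$ for every $B$. The divisor function is $\tau$. We quote four standard results.
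\begin{itemize}
\item[(a)] Kloosterman sums satisfy $|S(m,n;k)|\le\tau(k)(m,n,k)^{1/2}k^{1/2}$ and $|S(m,0;k)|\le(m,k)$; see \cite[Corollary 11.12]{IK} for the first bound.
\item[(b)] If the reduced fractions with denominators in a set $\mathcal Q$ are $\delta$-spaced modulo $1$, then $\sum_{k\in\mathcal Q}\sum^\star_{\chi\bmod k}|\sum_{n\le X}c_n\chi(n)|^2\ll(X+\delta^{-1})\|c\|^2$. This follows from \cite[Theorem 7.7]{IK} by Gauss sums.
\item[(c)] For $T\ge2$ we have $\sum^\star_{\chi\bmod k}\int_{-T}^T|L(\frac12+it,\chi)|^4dt\ll kT\log^4(kT)$ \cite[Theorem 10.1]{M}.
\item[(d)] A symmetric convex plane set of area $X$ which contains two independent points of a lattice of determinant $D$ contains $O(X/D)$ of its points. In every case it contains $O(1+X/D)$ primitive points.
\end{itemize}

The first lemma links the mean square to Kloosterman fractions. Its proof is Atkinson's dissection \cite{A}, and related formulae are due to Conrey \cite{C} and Bettin \cite{B}.

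\begin{lemma}\label{lem1}
Let $q$ be prime and let $h,k<q$ be coprime. Then
\begin{align*}
\frac{\sqrt{hk}}{\phi(q)}\ &\sideset{}{^\star}\sum_{\chi\bmod q}\chi(h)\overline\chi(k)\int w(t)|L(\tfrac12+it,\chi)|^2\Big(\frac hk\Big)^{-it}dt\\
&=\int w(t)\Big(\log\frac q{2\pi hk}+2\gamma+\operatorname{Re}\frac{\Gamma'}\Gamma(\tfrac12+it)\Big)dt\\
&\qquad+\sum_{a\ne0}\tau(|a|)e\Big(\frac{aq\overline k}h\Big)\Phi\Big(\frac{aq}{hk}\Big)+O\Big(\frac{h+k}q\Big).
\end{align*}
Here $\Phi$ depends only on $w$, and $\xi^j\Phi^{(j)}(\xi)\ll_{j,B}(1+|\log|\xi||)(1+|\xi|)^{-B}$.
\end{lemma}

\begin{proof}
The function $f(x)=\int w(t)x^{-it}dt$ is smooth and compactly supported on $(0,\infty)$. Put $f(x)=0$ for $x\le0$. Omit the factor $\sqrt{hk}$, and replace $|L(\frac12+it,\chi)|^2$ by $L(s+it,\chi)L(s-it,\overline\chi)$. The left side becomes an entire function of $s$, which for $\operatorname{Re}s>1$ equals
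$$
\sum_{mh\equiv nk\bmod q}\frac1{(mn)^s}f\Big(\frac{mh}{nk}\Big)-J(s).
$$
Here $J(s)$ accounts for the terms with $q\mid mn$ and for the principal character:
$$
J(s)=\int w(t)\zeta(s+it)\zeta(s-it)\Big(\frac hk\Big)^{-it}\Big(q^{-2s}+\frac{(1-q^{-s-it})(1-q^{-s+it})}{q-1}\Big)dt.
$$
Since $w$ is entire and decays rapidly in horizontal strips, $J(s)$ continues to $\operatorname{Re}s<1$. The continuation is the same integral together with residues at $s\pm it=1$, where the last bracket equals $1/q$. Hence $J(\frac12)\ll(h+k)/(q\sqrt{hk})$.

In the sum write $nk-mh=qr$. For $r\neq0$, the variable $x=nk$ runs over the class $qrk\overline k\bmod hk$. Apply Poisson summation with dual variable $j$, substitute $x=qrz$, and combine $(r,j)$ with $(-r,-j)$. Including $r=0$, the sum becomes
$$
\frac{f(1)\zeta(2s)}{(hk)^s}+(hk)^{s-1}\sum_{r\ge1}(qr)^{1-2s}\sum_je\Big(\frac{jrq\overline k}h\Big)\Phi_s\Big(\frac{jrq}{hk}\Big),
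$$
where $\Phi_s(\xi)=\int|z(z-1)|^{-s}f(1-1/z)e(-\xi z)dz$. The amplitude here is smooth, and its $i$-th derivative is $O((1+|z|)^{-2\operatorname{Re}s-i})$. By partial integration the terms $j\ne0$ form an entire function of $s$, and $\Phi=\Phi_{1/2}$ obeys the stated bounds. At $s=\frac12$ these terms give the sum over $a=jr$.

For $\frac12<\operatorname{Re}s<1$, two beta integrals give
\begin{align*}
\Phi_s(0)&=\int_0^\infty f(u)u^{-s}|1-u|^{2s-2}du\\
&=\Gamma(2s-1)\int w(t)\Big(\frac{\Gamma(1-s-it)}{\Gamma(s-it)}+\frac{\Gamma(1-s+it)}{\Gamma(s+it)}\Big)dt.
\end{align*}
In $f(1)\zeta(2s)(hk)^{-s}+(hk)^{s-1}q^{1-2s}\zeta(2s-1)\Phi_s(0)$ the poles at $s=\frac12$ cancel, and the constant term is the claimed main term divided by $\sqrt{hk}$.
\end{proof}

From here until the last section we work under the hypotheses of Theorem \ref{thm2}. We may suppose that $N$ is large and $\|\nu\|=1$. Put
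$$
R=NQ^{-1/3},\qquad P=\sqrt N/10,\qquad D(x)=\sum_{a\le R}\nu(a)e(ax),
$$
so that $R\le P/2$. Fix a smooth function $0\le V\le1$, supported on $[\frac12,3]$ and equal to $1$ on $[1,2]$.

\begin{lemma}\label{lem2}
For every prime $q\in(Q,2Q]$ and every $1\le k\le2N$,
$$
\sum_{(h,k)=1}V(h/N)\,|D(q\overline k/h)|^2\lle N.
$$
\end{lemma}

\begin{proof}
The polynomial $|D(x)|^2$ is a combination of $e(bx)$ with $|b|<R$, and its coefficients have modulus at most $1$. The term $b=0$ contributes $O(N)$. For $b\ne0$, reciprocity and Poisson summation give
$$
\sum_{(h,k)=1}V\Big(\frac hN\Big)e\Big(\frac{bq\overline k}h\Big)=\frac Nk\sum_jS(-bq,j;k)\int V(x)e\Big(\frac{bq}{Nkx}-\frac{jNx}k\Big)dx.
$$
For $j=0$ the integral is $\ll Nk/(Q|b|)$. For $j\ne0$ it is $\ll(k/(N|j|))^{1/2}$ by the first and second derivative tests, and it is negligible unless $|j|\lle1+QR/N^2\ll Q^{2/3}/N$. By (a), the sum is $\lle N^2/Q+Q^{1/3}(b,k)^{1/2}$. Summing over $0<|b|<R$ proves the lemma.
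\end{proof}

We now amplify. Given a vector $(\beta_k)_{k\le2N}$ and a modulus $h\in[N/2,3N]$, put $x_k=\beta_kD(q\overline k/h)$ if $(k,h)=1$, and $x_k=0$ otherwise. Let $p,p'$ run over the $\gg P/\log P$ primes in $(P,2P]$ that do not divide $h$. Sort the pairs $(p,k)$ according to $pk\bmod h$ and apply Cauchy's inequality. This gives
\begin{equation}\label{amp}
\Big|\sum_kx_k\Big|^2\ll(\log N)^2\sum_{p,p'}\ \sum_{pk\equiv p'k'\bmod h}x_k\overline{x_{k'}},
\end{equation}
and the terms $p=p'$ contribute $\lle P\sum_k|x_k|^2$.

From now on $\pp=(p,p')$ denotes a pair of distinct primes in $(P,2P]$. Since $R<P$, an integer $b$ has at most one representation $b=ap-a'p'$ with $1\le a,a'\le R$. Put $\rho_\pp(b)=\nu(a)\overline{\nu(a')}$ if it has one, and $\rho_\pp(b)=0$ if not. Then
\begin{equation}\label{rho}
\|\rho_\pp\|=1,\qquad\text{and}\qquad\rho_\pp(b)\ne0\ \Longrightarrow\ 0<|b|\le N/100,\ \ (b,pp')=1.
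\end{equation}
For $(q,k,k')\in\mathbb Z^3$ define $F=\sum_hF_h$, where
$$
F_h(q,k,k')=V\Big(\frac hN\Big)\sum_{\substack{\pp\\(h,kpp')=1\\h\mid pk-p'k'}}\sum_b\rho_\pp(b)\,e\Big(\frac{bq\,\overline{pk}}h\Big).
$$
Multiply \eqref{amp} by $V(h/N)$ and sum over $h$. The terms $p\ne p'$ give $\sum\beta_k\overline{\beta_{k'}}F(q,k,k')$. So Lemma \ref{lem2} and Cauchy's inequality show, for primes $q\in(Q,2Q]$, that
$$
\|\mathcal K_q\|^4\lle N^3+\sum_{k,k'\le2N}|F(q,k,k')|^2 .
$$

Fix a Schwartz function $U\ge0$ with $U\ge1$ on $[-2,2]$ and $\widehat U$ supported in $(-1,1)$. Put $W(x)=x^2U(x)$. Then
\begin{equation}\label{toT}
\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}\|\mathcal K_q\|^4\lle QN^3+\mathcal T,\qquad
\mathcal T=\sum_{q,k,k'\in\mathbb Z}W\Big(\frac qQ\Big)U\Big(\frac kN\Big)U\Big(\frac{k'}N\Big)|F(q,k,k')|^2.
\end{equation}
The function $F$ is periodic. Let $C(\xi)$ be the mean value of $|F(\mathbf x)|^2e(\xi\cdot\mathbf x)$ over $\mathbf x\in\mathbb Z^3$. By Poisson summation,
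$$
\mathcal T=QN^2\sum_{\xi\in\mathbb Q^3}C(\xi)\widehat W(Q\xi_0)\widehat U(N\xi_1)\widehat U(N\xi_2).
$$
Let $\mathcal D_1$ be the contribution of $\xi_0=0$, let $\mathcal D_2$ be that of $\xi_1=\xi_2=0$, and let $\mathcal U$ be that of all other $\xi$. The term $\xi=0$ is counted twice, but it is non-negative. Therefore
\begin{equation}\label{split}
\mathcal T\le\mathcal D_1+\mathcal D_2+|\mathcal U|.
\end{equation}

We bound $\mathcal D_1$ and $\mathcal D_2$ in Section 3. The main work concerns $\mathcal U$. Sections 4 and 5 reduce it to a mean value for a single pair $\pp$, and Sections 6 and 7 estimate that mean value.

\section{The diagonal terms $\mathcal D_1$ and $\mathcal D_2$}

\begin{lemma}\label{lem3}
We have $\mathcal D_1+\mathcal D_2\lle QN^3$.
\end{lemma}

\begin{proof}
Undoing Poisson summation in $k,k'$, we see that $\mathcal D_1$ is $Q\widehat W(0)$ times the sum over $k,k'$, weighted by $U(k/N)U(k'/N)$, of the mean of $|F|^2$ over $q$. Fix $k$ and $k'$. As $4P^2<h$, at most one pair $\pp$ occurs in each $F_h$. By \eqref{rho} the frequencies $b\,\overline{pk}/h$ of $F_h$ are distinct modulo $1$. Such a frequency has reduced denominator $h/(b,h)$, so it occurs in $F_{h'}$ for $O((b,h))$ moduli $h'$. For given $h$ and $\pp$, the pairs $(k,k')$ with $h\mid pk-p'k'$ have total weight $O(N)$. Hence, by Cauchy's inequality,
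$$
\mathcal D_1\ll QN\sum_\pp\sum_b|\rho_\pp(b)|^2\sum_{h\le3N}(b,h)\lle QN^3.
$$

Similarly $\mathcal D_2=N^2\widehat U(0)^2\sum_qW(q/Q)\|F\|^2$, where $\|F\|^2$ now means the mean square over $(k,k')$ with $q$ fixed. Since $W(0)=0$, we may take $q\ne0$. Let $\mathbb E_d$ denote averaging over each residue class of $(k,k')\bmod d$. If $(h,h')=d$ then $\langle F_h,F_{h'}\rangle=\langle\mathbb E_dF_h,\mathbb E_dF_{h'}\rangle$. Thus
\begin{equation}\label{cond}
\|F\|^2\le\sum_{d\le3N}\Big(\sum_{d\mid h}\|\mathbb E_dF_h\|\Big)^2.
\end{equation}

Write $h=dh_1$. At a class $(k,k')\bmod d$ with $(k,d)=1$,
$$
\mathbb E_dF_h=\frac{V(h/N)}{h_1^2}\sum_{\substack{\pp,\ (h,pp')=1\\d\mid pk-p'k'}}\sum_b\rho_\pp(b)\sum_{\substack{z\bmod h,\ (z,h)=1\\z\equiv\overline{pk}\bmod d}}e\Big(\frac{bqz}h\Big),
$$
and at the other classes it vanishes. By (d) there are $\ll1+P^2/d\ll h_1$ pairs $\pp$ here. By M\"obius inversion the sum over $z$ equals
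$$
\sum_{\substack{gr=h_1\\(g,d)=1,\ r\mid bq}}\mu(g)\,r\,e\Big(\frac{(bq/r)\overline{gpk}}d\Big).
$$
The condition $r\mid bq$ says that $r'=r/(r,q)$ divides $b$. Fix $r$ and $\pp$, and note that $r'd\le3N$. By orthogonality,
$$
\sum_{z_0\bmod d}\Big|\sum_{r'\mid b}\rho_\pp(b)e\Big(\frac{(bq/r)z_0}d\Big)\Big|^2\ll\frac{N(q,d)}{r'}\sum_{r'\mid b}|\rho_\pp(b)|^2.
$$
Put $\varrho(n)=\sum_\pp\sum_{n\mid b}|\rho_\pp(b)|^2$, so that $\sum_n\varrho(n)\lle N$. Cauchy's inequality over $\pp$ and the triangle inequality over $r$ give
$$
\|\mathbb E_dF_h\|\ll\frac1{dh_1^{3/2}}\sum_{r\mid h_1}r\Big(\frac{N(q,d)\varrho(r')}{r'}\Big)^{1/2}.
$$
Now sum over $h_1\asymp N/d$. Each $r'$ arises from at most $\tau(|q|)$ values of $r$, so
$$
\sum_{d\mid h}\|\mathbb E_dF_h\|\ll\Big(\frac{(q,d)}d\Big)^{1/2}\sum_{r\le3N}\Big(\frac{\varrho(r')}{r'}\Big)^{1/2}\lle\tau(|q|)\Big(\frac{N(q,d)}d\Big)^{1/2}.
$$
By \eqref{cond} we have $\|F\|^2\lle N\tau(|q|)^3$, and hence $\mathcal D_2\lle QN^3$.
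\end{proof}

\section{The terms $\mathcal U$: Separating the moduli}

\noindent Expand $|F|^2$ and consider $F_{dh_1}\overline{F_{dh_2}}$ with $(h_1,h_2)=1$. This has period $dh_1h_2\le9N^2/d$, so we may write its frequencies as $\xi=(y,v,v')/(dh_1h_2)$. Put $Y=9N^2/Q$, and note that $Y<P/80$. The frequencies that contribute to $\mathcal U$ satisfy
\begin{equation}\label{ranges}
0<|y|\le Y/d,\qquad|v|,|v'|\le9N/d,\qquad(v,v')\ne(0,0).
\end{equation}
In particular $d\le Y$, and $dy$ has no prime factor in $(P,2P]$.

Our product vanishes unless $(k,d)=1$. In that case we may write $q=uk+dj$ and $k'=ck+dj'$, with unique $0\le u,c<d$. Only pairs with $p\equiv cp'\bmod d$ then occur, and for these we put $\kappa=(p-cp')/d$. We have $F_{dh_1}(q,k,k')=G_{h_1}(j,k,j')$, where
$$
G_{h_1}(j,k,j')=V\Big(\frac{dh_1}N\Big)\sum_{\substack{p\equiv cp'\bmod d\\(h_1,kpp')=1\\h_1\mid\kappa k-p'j'}}\sum_b\rho_\pp(b)\,e\Big(\frac{bu\overline p}{dh_1}\Big)e\Big(\frac{bj\,\overline{pk}}{h_1}\Big).
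$$
This formula makes sense whether or not $(k,d)=1$. It has period $h_1$, and it is unchanged when $(j,k,j')$ is multiplied by a unit modulo $h_1$.

Detect $(k,d)=1$ by $\sum_{r\mid(k,d)}\mu(r)$, and write $k=rk_1$. For given $u,c,r$, the triples $(j,k_1,j')\in\mathbb Z^3$ parametrize a lattice of index $d^2r$, on which
$$
\xi\cdot(q,k,k')=\frac{yj+sk_1+v'j'}{h_1h_2},\qquad s=\frac{r(uy+v+cv')}d.
$$
The mean value vanishes unless $s$ is an integer. So we take $y,s,v'$ as the dual variables, with $v=ds/r-uy-cv'$.

By the Chinese remainder theorem, the complete sum over $(j,k_1,j')\bmod h_1h_2$ factors. The factor modulo $h_1$ has its frequency multiplied by $\overline{h_2}$, but homogeneity removes this twist. That factor is therefore
$$
\sum_{j,k_1,j'\bmod h_1}G_{h_1}(j,rk_1,j')\,e\Big(\frac{yj+sk_1+v'j'}{h_1}\Big),
$$
and the factor modulo $h_2$ is the complex conjugate of the same expression for $h_2$. To evaluate it, put $k_1\equiv p't$, so that $j'\equiv r\kappa t$. The sum over $j$ forces $Mt\equiv-b\bmod h_1$, where
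$$
M=rypp'.
$$
The factor thus equals $h_1\sum_{p\equiv cp'\bmod d}\Theta_{\pp,h_1}(p's+r\kappa v')$. Here $\Theta_{\pp,h}=0$ unless $(h,r)=1$, and in that case
$$
\Theta_{\pp,h}(n)=V\Big(\frac{dh}N\Big)\sum_b\rho_\pp(b)\sum_{\substack{t\bmod h,\ (t,h)=1\\Mt\equiv-b\bmod h}}e\Big(\frac{bu\overline p}{dh}+\frac{nt}h\Big).
$$
We have dropped the condition $(h,pp')=1$, since it follows from the congruence and \eqref{rho}.

The moduli are still linked by coprimality and by the weight
$$
(h_1h_2)^{-2}\,\widehat W\Big(\frac{Qy}{dh_1h_2}\Big)\widehat U\Big(\frac{Nv}{dh_1h_2}\Big)\widehat U\Big(\frac{Nv'}{dh_1h_2}\Big).
$$
This weight is $(d/N)^4$ times a function of $d^2h_1h_2/N^2\in[\frac14,9]$ whose derivatives are bounded uniformly in $y,v,v'$. We separate it by Mellin inversion, with dual variable $\omega$, and we detect coprimality by $\sum_{m\mid(h_1,h_2)}\mu(m)$. Put
\begin{equation}\label{Theta}
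\Theta_\pp(n)=\sum_{m\mid h}\Big(\frac{dh}N\Big)^{i\omega}\Theta_{\pp,h}(n).
\end{equation}
This depends on $d,r,\omega,m,u,y$, but not on $c$. Using $2|z_1z_2|\le|z_1|^2+|z_2|^2$, we obtain for every $B$
\begin{equation}\label{UtoS}
\mathcal U\ll\frac Q{N^2}\sum_{d\le Y}\sum_{r\mid d}\frac{d^2}r\int_{-\infty}^\infty\mathcal S(d,r,\omega)\frac{d\omega}{(1+|\omega|)^B},
\end{equation}
where
$$
\mathcal S(d,r,\omega)=\sum_{m\le3N}\ \sum_{0\le u,c<d}\ \sum_{0<|y|\le Y/d}\ \sideset{}{'}\sum_{s,v'}\Big|\sum_{p\equiv cp'\bmod d}\Theta_\pp(p's+r\kappa v')\Big|^2 .
$$
The dash refers to the conditions on $(v,v')$ in \eqref{ranges}.

\section{The terms $\mathcal U$: Separating the pairs of primes}

\noindent For each $\pp$ write $n^*=dn/r-p'uy$. At $n=p's+r\kappa v'$ we then have $n^*=p'v+pv'$. Define
$$
\mathcal N_\pp=\sum_{\substack{n\\|n^*|\le40NP/d}}|\Theta_\pp(n)|^2,\qquad
\mathcal N'_\pp=\sum_{\substack{n,\ pp'\nmid n^*\\|n^*|\le40NP/d}}|\Theta_\pp(n)|^2 .
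$$

\begin{lemma}\label{lem4}
Fix $d,r,\omega,m,u,c,y$. Up to a negligible error,
$$
\sideset{}{'}\sum_{s,v'}\Big|\sum_{p\equiv cp'\bmod d}\Theta_\pp(p's+r\kappa v')\Big|^2\lle\sum_{p\equiv cp'\bmod d}\Big(\frac Nd\mathcal N'_\pp+P\mathcal N_\pp\Big).
$$
\end{lemma}

\begin{proof}
Write $s=s_0+rs_1$ with $0\le s_0<r$, and treat each $s_0$ separately. Different $s_0$ involve different classes of $n\bmod r$, so the resulting bounds may be added. For $z=(s_1,v')\in\mathbb Z^2$ put $\ell_\pp(z)=p's_1+\kappa v'$. This is a primitive linear form. Its kernel is generated by $z_\pp=(-\kappa,p')$, and adding $z_\pp$ to $z$ adds $(-p,p')$ to $(v,v')$. Put
$$
\Delta=4P^2/d\asymp N/d,\qquad Z=N/(dP)=100P/d.
$$

Let $0\le\Omega\le1$ be smooth, supported on $[-40,40]$, and equal to $1$ on $[-36,36]$. With $n=p's_0+r\ell$, set
$$
a_\pp(\ell)=\Theta_\pp(n)\,\Omega\Big(\frac{dn^*}{NP}\Big).
$$
The cutoff has length $\asymp\Delta Z$ in $\ell$, and it equals $1$ in the range \eqref{ranges}. Split $a_\pp=a'_\pp+a''_\pp$, where $a''_\pp$ is the part with $pp'\mid n^*$. Thus $a''_\pp$ is supported on one class of $\ell\bmod pp'$.

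First consider $a''_\pp$. If $a''_\pp(\ell_\pp(z))\ne0$, then $p\mid v$ and $p'\mid v'$. This leaves $O(1)$ pairs $\pp$ when $vv'\ne0$, and $O(P)$ pairs when exactly one of $v,v'$ is zero. A line $\ell_\pp(z)=\ell$ contains $O(P)$ points of our range, and at most two of them have $vv'=0$. By Cauchy's inequality, the functions $a''_\pp$ contribute $\ll P\sum_\pp\|a''_\pp\|^2$.

For $a'_\pp$ we insert the majorant $U_1(z)=U(dv/9N)U(dv'/9N)$ and sum over all $z\in\mathbb Z^2$. Write $a'_\pp(\ell)=\int_0^1\widehat{a'_\pp}(\theta)e(\ell\theta)d\theta$. The sum becomes
$$
\sum_{\pp,\tilde\pp}\int_0^1\!\!\int_0^1\widehat{a'_\pp}(\theta)\overline{\widehat{a'_{\tilde\pp}}(\tilde\theta)}\,K(\theta\ell_\pp-\tilde\theta\ell_{\tilde\pp})\,d\theta\,d\tilde\theta,\qquad K(\Lambda)=\sum_zU_1(z)e(\Lambda(z)).
$$
We have $K(\Lambda)\ll N^2/d^3\asymp\Delta Z^2$. Call a linear form \emph{small} if it equals $\alpha(ds_1-cv')+\alpha'v'$ with $|\alpha|,|\alpha'|\le d/(9N)$. By Poisson summation, $K(\Lambda)=0$ unless $\Lambda$ differs from an integral form by a small one. A small form has modulus less than $1/(2Z)$ at every $z_\pp$.

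Suppose that $K(\theta\ell_\pp-\tilde\theta\ell_{\tilde\pp})\ne0$. Evaluating at $z_{\tilde\pp}$ shows that $\|\delta\theta\|\le1/Z$, where $\|\cdot\|$ denotes distance to the nearest integer and
$$
\delta=\ell_\pp(z_{\tilde\pp})=(p\tilde p'-p'\tilde p)/d.
$$
Here $|\delta|\le\Delta$, and $\pp$ and $\delta$ together determine $\tilde\pp$. Next let $\theta'$ be the difference of two values of $\tilde\theta$ that are admissible for the same $\pp,\tilde\pp,\theta$. Modulo integral forms, $\theta'\ell_{\tilde\pp}$ is a difference of two small forms. This difference takes an integer value of modulus less than $1$ at $z_{\tilde\pp}$, so it is a real multiple of $\ell_{\tilde\pp}$. Since $\ell_{\tilde\pp}$ is primitive, we get $\|\theta'\|\ll d^2/(NP)\asymp1/(\Delta Z)$. The same holds with the two pairs interchanged, so Schur's test bounds our sum by
\begin{equation}\label{overlap}
\ll Z\sum_\pp\int_0^1|\widehat{a'_\pp}(\theta)|^2\,\mathfrak n(\theta)\,d\theta,\qquad\mathfrak n(\theta)=\#\{|\delta|\le\Delta:\|\delta\theta\|\le1/Z\}.
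\end{equation}

The points with $\mathfrak n(\theta)\le Q^\epsilon\Delta/Z$ contribute $\lle\Delta\sum_\pp\|a'_\pp\|^2$, as required. It remains to treat the sets $\mathfrak M_J$ on which $J<\mathfrak n(\theta)\le2J$, for $O(\log Q)$ dyadic values $J\ge Q^\epsilon\Delta/Z$. Apply (d) to the parallelogram of $(\delta,i)$ with $|\delta|\le\Delta$ and $|\delta\theta-i|\le1/Z$. For $\theta\in\mathfrak M_J$ its integer points must be collinear. Hence there is an integer $\delta_0$ with
\begin{equation}\label{major}
1\le\delta_0\ll\Delta/J\le Q^{-\epsilon}Z,\qquad\|\delta_0\theta\|\ll1/(JZ)\le Q^{-\epsilon}/\Delta.
\end{equation}

By \eqref{Theta}, the function $a_\pp$ is the cutoff times a combination of exponentials $e(\ell rt/h)$. The fractions $rt/h$ are reduced and have $h\asymp\Delta$. Thus $\|\delta_0rt/h\|\ge1/h$, and \eqref{major} gives $\|\theta-rt/h\|\gg Q^\epsilon/(\Delta Z)$. It follows that $\widehat{a_\pp}$ is negligible on $\mathfrak M_J$, so there we may replace $|\widehat{a'_\pp}|$ by $|\widehat{a''_\pp}|$.

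The function $|\widehat{a''_\pp}|$ has period $1/pp'$. Each $\delta_0$ in \eqref{major} is less than $P$, and so is coprime to $pp'$. Therefore at most $O((\Delta/J)(1+pp'/JZ))$ of the $pp'$ points $\theta+x/pp'$ lie in $\mathfrak M_J$. The contribution of $\mathfrak M_J$ to \eqref{overlap} is then
$$
\ll Z\sum_\pp\Big(\frac\Delta{pp'}+\frac\Delta{JZ}\Big)\|a''_\pp\|^2\ll P\sum_\pp\|a''_\pp\|^2.
$$
This proves the lemma.
\end{proof}

For a single pair we shall prove the following estimate. In its statement and proof, implied constants may grow like a fixed power of $1+|\omega|$.

\begin{proposition}\label{prop1}
For each $d\le Y$, $r\mid d$, $\omega$, and $\pp$ we have
$$
\sum_{m,u,y}\mathcal N'_\pp\lle\frac{rN^3}{d^2}\qquad\text{and}\qquad\sum_{m,u,y}\mathcal N_\pp\lle\frac{rN^3P}{d^3},
$$
where the sums run over $m\le3N$, $0\le u<d$, and $0<|y|\le Y/d$.
\end{proposition}

Granting this, we can finish with $\mathcal U$. There are $O(N)$ pairs $\pp$, and each belongs to exactly one class $c$. Lemma \ref{lem4} and Proposition \ref{prop1} therefore give $\mathcal S(d,r,\omega)\lle(1+|\omega|)^{O(1)}rN^5/d^3$. By \eqref{UtoS},
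\begin{equation}\label{Ubound}
\mathcal U\lle QN^3\sum_{d\le Y}\frac{\tau(d)}d\lle QN^3.
\end{equation}

\section{The non-principal characters}

\noindent We begin the proof of Proposition \ref{prop1} by expressing $\Theta_\pp$ in terms of Dirichlet characters. Changing the signs of $y,t,n$ together, we may suppose that $y>0$. We restrict $y$ to a dyadic range $Y_1\le y<2Y_1$ with $Y_1\le Y/d$, and write
$$
H=N/d,\qquad T=P/(dY_1),\qquad\rho=\rho_\pp,\qquad V_1(x)=V(x)x^{i\omega}.
$$

In the definition of $\Theta_{\pp,h}$ put $Mt+b=hx$. The residues $t\bmod h$ correspond to the solutions $x\bmod M$ of $hx\equiv b\bmod M$. By reciprocity, and since $b\overline h\equiv x\bmod p$,
$$
\frac{bu\overline p}{dh}+\frac{nt}h\equiv\frac{jx}M-\frac{\sigma b}h\pmod1,
$$
where the integer $j$ and the real number $\sigma$ are given by
$$
\frac jM=\frac nM-\frac{u\overline d}p,\qquad\sigma=\frac nM-\frac u{pd}=\frac{n^*}{dypp'}.
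$$
Thus $\Theta_\pp(n)=\sum_{x\bmod M}\psi(\sigma,x)e(jx/M)$, with
$$
\psi(\sigma,x)=\sum_{\substack{m\mid h\\(h,r)=1}}V_1\Big(\frac hH\Big)\sum_{\substack{b\equiv hx\bmod M\\((hx-b)/M,\,h)=1}}\rho(b)\,e\Big(-\frac{\sigma b}h\Big).
$$

Since $dj\equiv rn^*\bmod pp'$, the condition $pp'\nmid n^*$ is the same as $pp'\nmid j$. Also $j/M\equiv\sigma+u\overline p/d\pmod1$. So $j\bmod M$ and $\sigma$ together determine $u$ and $n$, and for given $j\bmod M$ the values of $\sigma$ are $1/d$-spaced. They satisfy $\sigma\ll T/d$. For each $j$ we use the Sobolev inequality
$$
|\varphi(\sigma_0)|^2\ll\int_{|\sigma-\sigma_0|\le1/(2d)}\big(d|\varphi(\sigma)|^2+d^{-1}|\varphi'(\sigma)|^2\big)d\sigma .
$$
Up to a constant, $d^{-1}\partial\psi/\partial\sigma$ is $\psi$ with $\rho(b)$ and $V(x)$ replaced by $\rho(b)b/N$ and $V(x)/x$. The argument below applies equally to it. To bound $\sum_u\mathcal N_\pp$, it therefore suffices to bound
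\begin{equation}\label{sob}
d\int_{|\sigma|\le S}\ \sum_{j\bmod M}\Big|\sum_{x\bmod M}\psi(\sigma,x)e\Big(\frac{jx}M\Big)\Big|^2d\sigma,\qquad S\asymp T/d.
\end{equation}
For $\sum_u\mathcal N'_\pp$ we may add the restriction $pp'\nmid j$.

Next we take out common factors. Remove the condition $((hx-b)/M,h)=1$ by M\"obius inversion, with variable $g_0$. Then $g_0$ divides $h$ and $b$, and the congruence becomes $(h/g_0)x\equiv b/g_0\bmod M$. Put $g_1=(h/g_0,M)$, which must divide $b/g_0$, and put $g_2=(b/g_0g_1,M/g_1)$. By \eqref{rho}, the product $g_1g_2$ divides $ry$. Write $\bg=(g_0,g_1,g_2)$ and
$$
z=\frac{ry}{g_1g_2},\qquad m_1=\frac m{(m,g_0g_1)},\qquad H_1=\frac H{g_0g_1m_1},\qquad\rho_\bg(b)=\rho(g_0g_1g_2b).
$$
Replace $h$ by $g_0g_1h$ and $b$ by $g_0g_1g_2b$. The congruence now says that $g_2\mid x$ and $h(x/g_2)\equiv b\bmod zpp'$, where $(b,zpp')=(h,g_2zpp')=1$. Hence $\psi=\sum_\bg\mu(g_0)\psi_\bg$, the sum being restricted by $(g_0g_1,r)=1$. Here $\psi_\bg$ is supported on multiples of $g_2$, and on them
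\begin{align*}
\psi_\bg(\sigma,x)&=\frac1{\phi(zpp')}\sum_{\chi\bmod zpp'}\chi(x/g_2)B(\sigma,\chi),\\
B(\sigma,\chi)&=\sum_{\substack{m_1\mid h\\(h,rg_2)=1}}V_1\Big(\frac h{m_1H_1}\Big)\chi(h)\sum_b\rho_\bg(b)\overline\chi(b)\,e\Big(-\frac{\sigma g_2b}h\Big).
\end{align*}

We treat the principal and the non-principal characters separately. In \eqref{sob}, apply Cauchy's inequality over $\bg$ with weights $1/g_0$, then Parseval's identity in $j$, and then orthogonality in $x$. Since $M=g_1g_2zpp'$, either set of characters contributes
\begin{equation}\label{chars}
\lle\sum_\bg g_0g_1^2g_2\sum_\chi d\int_{|\sigma|\le S}|B(\sigma,\chi)|^2d\sigma .
\end{equation}
For the sums over $m$ and $\bg$ we shall use the following consequence of the divisor bound:
\begin{equation}\label{div}
\sum_\bg\|\rho_\bg\|^2\sum_{m\le3N}\frac1{m_1}\lle1.
\end{equation}

Let $\chi$ be non-principal. Split $b$ by sign and into dyadic ranges, so that $\xi=g_2|b|/h$ lies in an interval $[X,12X]$. Put $T_1=1+SX$. With a smooth cutoff $\Omega_1$ equal to $1$ on $[1,12]$, Mellin inversion gives
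$$
e(\pm\sigma\xi)=\int K_1(\sigma,t)\xi^{it}dt,\qquad K_1(\sigma,t)=\frac1{2\pi}\int_0^\infty\Omega_1\Big(\frac xX\Big)e(\pm\sigma x)x^{-it}\frac{dx}x.
$$
The range $|t|>Q^\epsilon T_1$ is negligible. By Plancherel's theorem and Cauchy's inequality, the kernel $K_1$ maps $L^2(\mathbb R)$ to $L^2[-S,S]$ with squared norm $\ll\min(1/X,S)\ll S/T_1$. So, up to a negligible error, each range of $b$ contributes to $d\int|B|^2d\sigma$ an amount
\begin{equation}\label{mellin}
\lle\frac T{T_1}\int_{|t|\le Q^\epsilon T_1}|B_1(t,\chi)B_2(t,\chi)|^2dt.
\end{equation}
Here $B_1=\sum_b\rho_\bg(b)\overline\chi(b)|b|^{it}$ is taken over that range, and
$$
B_2=\sum_{\substack{m_1\mid h\\(h,rg_2)=1}}V_1\Big(\frac h{m_1H_1}\Big)\chi(h)h^{-it}.
$$

Now fix $\bg$ and $m$, and sum over $y$. Then $z$ runs over distinct integers up to $Z_1=2rY_1/(g_1g_2)<P$, while $T_1$ stays fixed. Suppose that $\chi$ is induced by a primitive character $\chi^\star\bmod z_0p_0$, where $z=z_0z_1$ and $p_0\mid pp'$. Fix $z_1$ and $p_0$.

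The polynomial $B_1$ is a sum involving $\chi^\star$, restricted by $(b,z_1pp')=1$. Its square has length at most $N^2$. Fractions with denominators $z_0p_0$ are spaced by at least $(Z_1^2pp')^{-1}\ge N^{-2}$. So (b) gives, for each $t$,
$$
\sum_{z_0\le Z_1/z_1}\ \sum_{\chi^\star}|B_1(t,\chi)|^4\lle N^2\|\rho_\bg\|^4.
$$
Since $\chi^\star$ is non-principal, Mellin inversion shows that
$$
B_2(t,\chi)\lle H_1^{1/2}\int|L(\tfrac12+i(t+t'-\omega),\chi^\star)|\frac{dt'}{(1+|t'|)^{10}}.
$$
So (c) gives
$$
\sum_{z_0\le Z_1/z_1}\ \sum_{\chi^\star}\frac1{T_1}\int_{|t|\le Q^\epsilon T_1}|B_2(t,\chi)|^4dt\lle H_1^2\,\frac{Z_1^2N}{z_1^2}.
$$
Apply Cauchy's inequality and sum over $z_1$ and $p_0$. The sum of \eqref{mellin} over $y$ and over non-principal $\chi$ is then $\lle TH_1Z_1N^{3/2}\|\rho_\bg\|^2$.

Insert this in \eqref{chars} and sum over $m$. The powers of $g_0,g_1,g_2$ cancel. By \eqref{div}, the non-principal characters contribute
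\begin{equation}\label{nonpr}
\lle rTY_1HN^{3/2}\sum_\bg\|\rho_\bg\|^2\sum_{m\le3N}\frac1{m_1}\lle\frac{rN^3}{d^2}
\end{equation}
to each sum in Proposition \ref{prop1}.

\section{The principal character contribution}

\noindent For the principal character we use the trivial bound
$$
B(\sigma,\chi_0)\ll H_1\Big(\frac N{g_0g_1g_2}\Big)^{1/2}\|\rho_\bg\|.
$$
Then \eqref{chars} is $\lle TH^2N\sum_\bg\|\rho_\bg\|^2/m_1$. Summing over $m$ and $y$ with \eqref{div}, we find that the contribution to $\sum\mathcal N_\pp$ is
\begin{equation}\label{pr}
\lle TY_1H^2N=\frac{N^3P}{d^3}.
\end{equation}

For $\mathcal N'_\pp$ there is a further saving. We have $M=ry\cdot pp'$ with coprime factors. The principal part of $\psi_\bg(\sigma,x)$ is a function of $x\bmod ry$ times the indicator function of $(x,pp')=1$. Its Fourier transform is therefore a function of $j\bmod ry$ times the Ramanujan sum $S(j,0;pp')$. So the frequencies with $pp'\nmid j$ carry only the proportion
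$$
1-\frac{\phi(pp')}{pp'}\ll\frac1P
$$
of the sum over $j$ in Parseval's identity. The contribution to $\sum\mathcal N'_\pp$ is thus $\lle N^3/d^3$.

Combine this with \eqref{nonpr} and \eqref{pr}, recall that $d<P$, and sum over the dyadic values of $Y_1$. This proves Proposition \ref{prop1}.

\section{Proof of the Main Theorem}

\noindent Theorem \ref{thm2} follows from \eqref{toT}, \eqref{split}, Lemma \ref{lem3}, and \eqref{Ubound}.

To deduce Theorem \ref{thm1}, put $\alpha_h=\lambda_h/\sqrt h$, so that $\|\alpha\|\le1$. Expand $|A|^2$, take out the greatest common divisor $g$ of the two variables, and apply Lemma \ref{lem1}. We find that $\mathcal I_q(\lambda)-\mathcal M_q(\lambda)$ equals
$$
\sum_g\sum_{(h,k)=1}\frac{\alpha_{gh}\overline{\alpha_{gk}}}{\sqrt{hk}}\Big(\sum_{a\ne0}\tau(|a|)e\Big(\frac{aq\overline k}h\Big)\Phi\Big(\frac{aq}{hk}\Big)+O\Big(\frac{h+k}q\Big)\Big).
$$
We have $\sum_g\sum_h|\alpha_{gh}|^2\lle1$. By Cauchy's inequality the $O$-term contributes $\lle Q^{\vartheta-1}$.

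Divide the remaining terms into dyadic blocks $H<h\le2H$, $K<k\le2K$, and $R<\pm a\le2R$. Fix $0<\epsilon<2/3-\vartheta$. By the decay of $\Phi$, the blocks with $R>HKQ^{\epsilon-1}$ are negligible. When $K>H$, write
$$
e\Big(\frac{aq\overline k}h\Big)=e\Big(-\frac{aq\overline h}k\Big)e\Big(\frac{aq}{hk}\Big),
$$
and note that $\Phi(\xi)e(\xi)$ obeys the same bounds as $\Phi(\xi)$. Thus the modulus may always be taken to be the variable of size $N=\max(H,K)$.

On each block, Mellin inversion writes the weight as $\int c(t)(|a|q/hk)^{it}dt$. The function $c$ depends only on the block and on $Q$, and $\int|c(t)|dt\lle1$. Let $\mathcal K_{q,t}$ be the matrix of Theorem \ref{thm2} formed with $\nu(a)=\tau(a)a^{\pm it}$ on $R<a\le2R$. Taking complex conjugates where the numerator is negative, we obtain
$$
E(q,Q^\vartheta)\lle Q^{\vartheta-1}+\sum_{\text{blocks}}\frac1{\sqrt{HK}}\int|c(t)|\,\|\mathcal K_{q,t}\|\,dt.
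$$
The coefficients $\lambda_h$ no longer appear on the right.

For large $Q$ the hypotheses of Theorem \ref{thm2} hold, because $N\le Q^\vartheta$ and $2R\le2N^2Q^{\epsilon-1}\le NQ^{-1/3}$. Also $\|\nu\|^2\lle HK/Q$. There are $O(\log^3Q)$ blocks, so H\"older's inequality and Theorem \ref{thm2} give
$$
\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}E(q,Q^\vartheta)^4\lle Q^{4\vartheta-3}+\max_{\text{blocks}}\frac{QN^3}{(HK)^2}\Big(\frac{HK}Q\Big)^2\ll Q^{3\vartheta-1}.
$$
This is the first assertion of Theorem \ref{thm1}. It shows that $E(q,Q^\vartheta)>Q^{-\eta}$ for $\lle Q^{3\vartheta-1+4\eta}=Q^{1-\eta}$ primes $q$, which is the second.

\end{document}
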